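\documentclass[runningheads]{llncs}
\usepackage{amsmath,latexsym}
\def\ra{\rightarrow}
\def\HH{{\cal H}}
\def\O{{\cal O}}
\def\F{{\bf F}}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\Pr{{\bf P}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\XX{{\cal X}}
\def\LL{{\cal L}}
\def\cyc#1{\left\langle #1\right\rangle}
\def\mat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\Qed{~~$\diamondsuit$}
\begin{document}

\title{The Shimura curve of full level 3\\
for the $(2,3,7)$ triangle group\\
\large\em and the tower above it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Shimura curve $\XX(3)$ for the $(2,3,7)$ triangle group}
\institute{}
\maketitle

\begin{abstract}
The principal congruence subgroup of level~$3$ in the $(2,3,7)$ triangle
group uniformizes a Shimura curve $\XX(3)$ of genus~$118$, the Hurwitz
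curve with automorphism group $\PSL_2(\F_{27})$.  Elkies computed its
genus-$1$ quotient $\XX_0(3)$ and the map $\XX_0(3)\ra\XX(1)$ of
degree~$28$.  We determine $\XX(3)$ itself.  It is obtained from the
elliptic curve $7(y^2+y)=x^3+x^2-2x-1$ by extracting cube roots of the
function $(x-y-1)/((x+y)(y+1))$ and of its translates by the multiples of
the $13$-torsion point $(2\cos(2\pi/7),0)$.  These cube roots embed
$\XX(3)$ in~$\Pr^{13}$.  We give the linear action of $\PSL_2(\F_{27})$,
the Belyi map of degree~$9828$, and a basis of the holomorphic
differentials.  The proof needs no machine computation, and recovers
Elkies' curve as a quotient.  We conclude with equations for the curves
$\XX(3^r)$ for all~$r$.
\end{abstract}

\section{Introduction}

\subsection{Review: The $(2,3,7)$ triangle group, its congruence
subgroups, and equations of Hurwitz curves.}

Put $K=\Q(\cos 2\pi/7)$, and let $\O$ be a maximal order in a quaternion
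algebra over~$K$ whose ramification consists of two real places.  The
group $\Gamma(1)$ of norm-$1$ elements of~$\O$ is a discrete subgroup of
$\SL_2(\R)$, and it acts on the upper half-plane~$\HH$ as the $(2,3,7)$
triangle group~\cite{Shimura}.  As in~\cite{Elkies}, we write $t$ for the
coordinate on $\XX(1)=\HH/\Gamma(1)$ with values $0,1,\infty$ at the
elliptic points of orders $2,3,7$.  Each nonzero ideal~$N$ of~$O_K$ gives
congruence subgroups $\Gamma(N)\subset\Gamma_1(N)\subset\Gamma_0(N)$, and
hence coverings
$$
\XX(N)\ra\XX_1(N)\ra\XX_0(N)\ra\XX(1)
$$
of Shimura curves.  On each of them $t$ is a Belyi function.  We regard
these as connected curves over~$\C$ unless another field is named.  For
$N\ne(1)$ the curve $\XX(N)$ is a Hurwitz curve: its number of
automorphisms is $84(\hbox{genus}-1)$, the most that Hurwitz's bound
allows.

The smallest genera of Hurwitz curves are $3$, $7$, $14$, $17$ and~$118$.
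In genus~$3$ we have Klein's quartic.  Macbeath~\cite{Mac} found equations
in genus~$7$, and Moreno-Mej\'\i a computed the quadrics through the
canonical curves of genus $14$ and~$17$ \cite{MM14,MM17}.  The curve of
genus~$118$ is $\XX(3)$, with group $\PSL_2(\F_{27})$ of order~$9828$; its
combinatorics is described in~\cite[\S7]{JZ}.  Elkies
\cite[Thm.~1]{Elkies} found its quotient $\XX_0(3)$ by a Borel subgroup,
together with the degree-$28$ function~$t$ on that quotient, by lifting a
solution modulo~$29$ to high $29$-adic precision.  He also identified the
Jacobian of the genus-$1$ curve $\XX_1(3)$.  General numerical methods for
Belyi maps have since been developed (see~\cite{SV}), but to our knowledge
no equations for $\XX(3)$ have been given.

In section~2 we give such equations, with the automorphisms and the
function~$t$, in closed form (Theorem~1).  Every Shimura curve of level~$3$
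for $\Gamma(1)$ is then the quotient of an explicit curve by an explicit
group of linear substitutions.  We start from the idea that Macbeath used
in genus~$7$: the quotient by a Sylow subgroup has small genus, so Kummer
theory applies.  Here the quotient is an elliptic curve with a point of
order~$13$, and two things remain to be found.  One is the modulus of that
curve; the other is an automorphism that does not preserve the Kummer
structure.  Both come from the modular forms of weight~$1$, which turn out
to span a Weil representation of dimension~$14$.  Among them are $28$
forms whose cubes span the other Weil representation of that dimension.
This yields one cubic identity, from which we read off all the constants.

Several ingredients have antecedents.  Embeddings by the Weil
representation go back to Klein for the classical curves ${\rm X}(p)$; see
\cite{AR,Dolgachev}.  Our cubic identity resembles the classical linear
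relations among the transforms of Dedekind's eta function and among their
cubes.  The bundle of weight-$1$ forms is an invariant theta
characteristic, and the existence and parity of these on Hurwitz curves
are studied in \cite{BDH,DH}.

In section~3 we descend to $\XX_1(3)$ and $\XX_0(3)$ over~$\Q$, and recover
the curve of \cite[Thm.~1]{Elkies}; that theorem is not used in our proofs.
In the final section we obtain equations for all the curves $\XX(3^r)$,
and say where the method stops.

\section{The curve $\XX(3)$}

\subsection{Preliminaries}

Let $k=\F_3(g)$ with $g^3=g+1$, and identify $\O/3\O$ with $M_2(k)$.  Then
$\Gamma(3)$ is torsion-free and $\Gamma(1)/\Gamma(3)=\SL_2(k)$.  Write
$X=\XX(3)$ and $G=\PSL_2(k)$.  The element $g$ has order~$13$, so its
powers are the nonzero squares of~$k$, and their negatives are the
nonsquares.  We have
$$
\begin{array}{lll}
g^4=g^2+g, & g^5=g^2+g+1,\quad & g^6=g^2-g+1,\\
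g^7=-g^2-g+1,\quad & g^8=-g^2-1, & g^9=g-1,\\
g^{10}=g^2-g, & g^{11}=-g^2+g+1,\quad & g^{12}=g^2-1,
\end{array}
$$
and the trace to $\F_3$ is minus the coefficient of~$g^2$.  Subscripts
$i,j$ are read modulo~$13$.  Multiplication by~$3$ has the nonzero orbits
$$
C_1=\{1,3,9\},\quad C_2=\{2,6,5\},\quad C_4=\{4,12,10\},\quad
C_7=\{7,8,11\}.
$$
Define $n_0=3$, and $n_i=0,-1,-1,1$ for $i$ in $C_1,C_2,C_4,C_7$
respectively.  Then $n_i\equiv\Tr g^i \bmod 3$ and $\sum n_i=0$.  If $F$ is
an expression in subscripted quantities, $F'$ denotes the result of
multiplying all subscripts by~$3$, and
$$
\cyc F=F+F'+F''.
$$
Let $\chi$ be the quadratic character of~$k$, let $\omega$ be a primitive
cube root of unity, and put $\psi(u)=\omega^{\Tr u}$.

The group $\SL_2(k)$ is generated by the matrices
$$
T_u=\mat1u01\ \ (u\in k),\qquad \tau=\mat{g^7}00{g^{-7}},\qquad
S=\mat0{-1}10,
$$
and $\tau T_u=T_{gu}\tau$.  Let $U\subset G$ be the group of the~$T_u$, and
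$B$ its normalizer, which is generated by $U$ and~$\tau$.  Thus
$X/B=\XX_0(3)$.  Write $\pi:X\ra E$ for the map to $E=X/U=\XX_1(3)$.  An
element of~$G$ of order $2$ or~$7$ fixes no point of $\Pr^1(k)$, and one of
order~$3$ fixes exactly one.  As observed in~\cite{Elkies}, it follows that
$\XX_0(3)$ has genus~$1$ and a single elliptic point, of order~$3$, and
that $E\ra\XX_0(3)$ is unramified of degree~$13$.  Let $D$ be the sum of
the $117$ points of~$X$ above that elliptic point.  The $28$ translates
of~$D$ by~$G$ are disjoint, and together they form the fiber $t=1$.

Choose a point $p$ of~$D$ fixed by~$T_1$, and take $\pi(p)$ as the origin
of~$E$.  Then $\tau$ acts on~$E$ as translation by a point~$P$ of
order~$13$, and $D$ lies above the subgroup~$\Z P$.  Let $z$ be a
coordinate on the universal cover of~$E$, linear for the group law.  The
differential $dz$ has divisor $2D$ on~$X$, and $z^{1/3}$ is a local
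coordinate at~$p$.  After conjugating our identification by
$\mat100{-1}$ if necessary, composition with $T_1$ multiplies $z^{1/3}$
by~$\omega$.

A function or form on~$X$ has {\em type}\/ $\kappa\in k$ if pullback by
each $T_u$ multiplies it by $\psi(\kappa u)$.  If a function $w$ has
type~$\kappa$ then $w\circ\tau$ has type $\kappa g$, so the order of~$w$
above $iP$ is congruent to $\Tr(\kappa g^i)$ modulo~$3$.  Let $\LL(mD)$ be
the space of functions with poles bounded by $mD$.  Its elements of
type~$\kappa$ are the sections of a line bundle on~$E$ of degree
$-\frac13\sum_i m_i$, where $m_i$ is the least integer $\ge-m$ congruent to
$\Tr(\kappa g^i)$.  As $\Tr g^i$ takes the values $0,1,-1$ respectively
$4,3,6$ times, these degrees are
\begin{equation}\label{deg}
\begin{array}{l|ccc}
 & \ m=1\ & \ m=2\ & \ m=3\ \\ \hline
\chi(\kappa)=+1\ & 1&4&8\\
\chi(\kappa)=-1 & -1&5&9
\end{array}
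\end{equation}
For $\kappa=0$ and $m=1,2$ the bundle is trivial.

Finally, let $\lambda$ be the line bundle on~$X$ whose sections are the
modular forms of weight~$1$ for $\Gamma(3)$.  Its square is the canonical
bundle.  The group $\SL_2(k)$ acts on~$\lambda$, and the matrix $-1$ acts
as the scalar~$-1$.

\medskip
{\bf Proposition 1.}
{\em
i) The space $\LL(D)$ has a basis $1,w_0,\ldots,w_{12}$ in which
$w_j=w_0\circ\tau^j$ has type~$g^j$.  The function $w_j$ has order
$n_{i+j}$ at the points above $iP$, and no other zeros or poles.

ii) The bundle $\lambda$ has a section~$\phi$ with divisor~$D$.

iii) Put
\begin{equation}\label{L}
L_\infty=\sum_{u\in k}\chi(u)\psi(u),\qquad
L_u=1+\sum_j\psi(ug^j)\,w_j\quad(u\in k).
\end{equation}
We can scale $w_0$ so that $\SL_2(k)$ permutes the $28$ forms $\phi L_v$,
$v\in\Pr^1(k)$, up to sign.  Omitting the factor~$\phi$, the generators act
by $T_u:L_v\mapsto L_{v+u}$, by $\tau:L_v\mapsto L_{v/g}$, and by
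\begin{equation}\label{S}
S:\quad L_\infty\mapsto L_0,\quad L_0\mapsto-L_\infty,\quad
L_u\mapsto\chi(u)L_{-1/u}\quad(u\in k^*).
\end{equation}
}

{\em Proof}\/: i) The first claim follows from (\ref{deg}) and
Riemann--Roch on~$E$.  Write $(C)=\sum_{i\in C}(iP)$.  The function $w_0$
is a section of a bundle of degree~$1$ on~$E$, with a single zero~$Z$.  So
$w_0^3$, as a function on~$E$, has divisor $(C_7)-(C_2)-(C_4)+3(Z)$.  Each
orbit sums to zero modulo~$13$, whence $3Z=0$.  The product of all
the~$w_j$ has type~$0$.  It is therefore a function on~$E$, and its divisor
is $\sum_j(Z-jP)-\sum_j(jP)$.  Hence $13Z=0$ as well, and $Z=0$.

ii) The bundle $\lambda(-D)$ is $U$-invariant and its square is trivial.
Since $|U|$ is odd, it is the pullback of its norm~$\cal N$, a bundle of
degree~$0$ on~$E$.  Twisting the bundles in the first column of (\ref{deg})
by~$\cal N$, we find $h^0(X,\lambda)=13+h^0(E,{\cal N})$.  But $\SL_2(k)$
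is perfect, so $-1$ has determinant~$1$ on $H^0(X,\lambda)$, and this space
has even dimension.  Therefore $\cal N$ is trivial.

iii) The elements $T_u$ and $\tau$ have odd order and fix $\phi^2$, which
is a multiple of~$dz$.  So they fix~$\phi$.  Hence the pullback of~$\phi$
by $M\in\SL_2(k)$ depends only on the bottom row~$\bf v$ of~$M$.  Call
it~$\phi_{\bf v}$.  Then $\phi_{d{\bf v}}=\chi(d)\phi_{\bf v}$ for
$d\in k^*$, and any $M$ takes $\phi_{\bf v}$ to $\phi_{{\bf v}M}$.  These
are the stated rules, provided that $\phi L_\infty=\delta\phi_{(0,1)}$ and
$\phi L_u=\delta\phi_{(1,u)}$ for some constant~$\delta$.

The function $\phi_{(1,0)}/\phi\in\LL(D)$ is nonconstant and
$\tau$-invariant.  So there are constants $d_0$ and $d_1\ne0$ with
$\phi_{(1,u)}/\phi=d_0+d_1\sum_j\psi(ug^j)w_j$.  The holomorphic
differential $\phi^2+\sum_u\phi_{(1,u)}^2$ is $G$-invariant, and so it
vanishes.  No $w_iw_j$ has type~$0$, so this says $1+27d_0^2=0$.  Put
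$\delta=1/d_0$, and scale $w_0$ so that $d_1=d_0$.  It remains to see that
$\delta$ is the Gauss sum in~(\ref{L}).  Apply $S$ to the relation
$\sum_u\phi_{(1,u)}=-\delta\phi$.  We get
$\delta+\sum_u\chi(u)L_u=\delta L_0$, and the coefficient of $w_0$ gives
the claim.\Qed

\medskip
We keep this scaling from now on.  Let $\Lambda\subset\Z^{13}$ be the group
of Laurent monomials of type~$0$ in the symbols~$w_j$.  Each of them
defines a function on~$E$.

\medskip
{\bf Proposition 2.}
{\em
i) The $w_j$ satisfy
\begin{equation}\label{cubic}
\begin{split}
w_0+2\cyc{w_4w_7}&+\cyc{w_1^2w_3+w_4^2w_5}+2w_7w_8w_{11}\\
&+2\cyc{w_1w_2w_7+w_3w_7w_{12}+w_2w_4w_6}=0.
\end{split}
\end{equation}

ii) Let $\mu\mapsto\tilde\mu$ be a homomorphism $\Lambda\ra\C(E)^*$ that
commutes with~$\tau$, such that $\tilde\mu$ always has the same divisor
as~$\mu$.  Then there is a constant $\rho\ne0$ with
$\mu=\rho^{\deg\mu}\tilde\mu$ for all $\mu\in\Lambda$.
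}

{\em Proof}\/: i) The left side of (\ref{cubic}) is one third of the
type-$1$ component of~$L_0^3$.  We use the following facts from the
character table of $\SL_2(k)$ (see \cite[\S5.2]{FH}).  The irreducible
representations in which $-1$ acts as $-1$ have dimension $26$, $28$
or~$14$.  In those of dimension $26$ or~$28$, every nonzero type occurs
once.  There are two of dimension~$14$.  The types in one are $0$ and the
nonzero squares; the types in the other, say~$V$, are $0$ and the
nonsquares.  Each of these types occurs once, and $\tau$ fixes the vector
of type~$0$.

By (\ref{deg}), type $-1$ occurs more often than type~$1$ in
$H^0(X,\lambda^3)=\phi^3\LL(3D)$.  So this space contains a copy of~$V$.
Its vector of type~$0$ is $\phi^3$ times a function on $\XX_0(3)$ with at
most one simple pole, and such a function is constant.  Hence this copy
of~$V$ contains $\phi^3$, and with it $\phi^3L_0^3$.  Since type~$1$ does
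not occur in~$V$, we obtain~(\ref{cubic}).

ii) The map $\mu\mapsto\mu/\tilde\mu$ is a $\tau$-invariant homomorphism
$\Lambda\ra\C^*$.  A monomial $\mu$ of degree~$0$ can be written
$(\mu_1\circ\tau)/\mu_1$, and its type is then $g-1$ times that of~$\mu_1$.
If $\mu\in\Lambda$ it follows that $\mu_1\in\Lambda$, and so
$\mu/\tilde\mu=1$.  Thus the homomorphism factors through the degree.\Qed

\subsection{Computation}

{\bf Theorem 1.}
{\em
For a suitable identification of $\O/3\O$ with $M_2(k)$, the following
hold.

i) The curve $E=\XX_1(3)$ and its point $P$ of order~$13$ are
\begin{equation}\label{E}
7(y^2+y)=x^3+x^2-2x-1,\qquad P=\bigl(2\cos(2\pi/7),\,0\bigr).
\end{equation}

ii) Put
$$
f=\frac{x-y-1}{(x+y)(y+1)},\qquad h=\frac{y+1}y.
$$
Then $\XX(3)$ is the smooth completion of the curve of points
$(Q,w_0,\ldots,w_{12})$, with $Q\in E-\Z P$, such that
\begin{equation}\label{X}
w_j^3=f(Q+jP),\qquad w_{j+1}w_{j+3}w_{j+9}=h(Q+jP),\qquad
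w_0w_1\cdots w_{12}=-1
\end{equation}
for all~$j$.  Its function field is $\C(x,y,w_0,w_1,w_2)$.

iii) The map $(1:w_0:\cdots:w_{12})$ embeds $\XX(3)$ in $\Pr^{13}$ as a
curve of degree~$117$.  Its automorphism group $\PSL_2(\F_{27})$ is
generated by the substitutions $w_j\mapsto\psi(g^j)w_j$ and
$w_j\mapsto w_{j+1}$, and by the projective transformation that acts on the
linear forms {\rm(\ref{L})} as in~{\rm(\ref{S})}.

iv) Put $\Sigma_m=\sum_{v\in\Pr^1(k)}L_v^m$.  The Belyi map
$\XX(3)\ra\XX(1)$, of degree $9828$, is
$$
t=-\frac{2^8\,3^{14}\,7^2}{13^2}\cdot\frac{\Sigma_{42}^2}{\Sigma_{12}^7}\,.
$$
}

{\em Proof}\/: We examine the leading terms of (\ref{cubic}) at two points.
At $p$ they will determine the pair $(E,P)$, and at $\tau^7p$ the constants
in~(\ref{X}).

Let $\ell_j$ be the leading coefficient of~$w_j$ at~$p$, so that
$w_j\sim\ell_jz^{n_j/3}$.  The triple pole in (\ref{cubic}) gives
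$\cyc{\ell_4^2\ell_5+2\ell_2\ell_4\ell_6}=0$.  Multiplying by
$\ell_4\ell_{10}\ell_{12}$, we get
\begin{equation}\label{res}
\cyc{\ell_4^3\cdot\ell_5\ell_{10}\ell_{12}
+2\,\ell_2\ell_4\ell_{10}\cdot\ell_4\ell_6\ell_{12}}=0.
\end{equation}
The four factors are the residue of $w_0^3\,dz$ at $4P$ and the residues of
$w_1w_3w_9\,dz$ at $9P$, $P$ and~$3P$.  By Proposition~1(i) we have, on~$E$,
\begin{equation}\label{div}
\begin{gathered}
{\rm div}(w_0^3)=3(0)+(C_7)-(C_2)-(C_4),\\
{\rm div}(w_1w_3w_9)=(C_4)-(C_1),\qquad
{\rm div}(w_0w_2w_5w_6)=(C_7)-(C_4).
\end{gathered}
\end{equation}

\smallskip
{\em The residues as theta quotients.}
Scale $z$ so that $E=\C/(13\Z+\varpi\Z)$ and $P$ is the class of~$2$.  Let
$\vartheta$ be the odd Jacobi theta function of this lattice, with
$\vartheta(z+13)=-\vartheta(z)$ and $\vartheta(z)\sim z$ at~$0$.  Put
$\sigma_i=\vartheta(2i)$; this is an odd function of $i\bmod13$.  If the
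divisor $\sum m_i(iP)$ is principal, it is the divisor of the elliptic
function $\prod\vartheta(z-2i)^{m_i}$.  These products satisfy the
hypothesis of Proposition~2(ii).  So, up to a common nonzero factor,
$$
\ell_4^3=-\frac{\sigma_3\sigma_9^4}{\sigma_1\sigma_2^2\sigma_5},\qquad
\ell_2\ell_4\ell_{10}=-\frac{\sigma_3\sigma_9}{\sigma_5},
$$
and likewise with all subscripts multiplied by $3$ or~$9$.  Set
$$
\alpha=\sigma_1\sigma_5,\qquad
\beta=\frac{\sigma_1\sigma_6}{\sigma_5^2},\qquad
\eta=\frac{\alpha}{\alpha'},\qquad
s=\beta\beta'\beta''=\frac{\sigma_1\sigma_3\sigma_9}{\sigma_2\sigma_5\sigma_6}.
$$
After division by~$s$, equation (\ref{res}) becomes
\begin{equation}\label{res2}
\cyc{Y}+2\cyc\alpha=0,\qquad\hbox{where}\quad
Y=\frac{\sigma_1^3\sigma_9}{\sigma_3\sigma_6}=\eta\alpha\beta\beta''.
\end{equation}

We simplify this with identities that hold for every elliptic curve with a
point of order~$13$.\footnote{
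  Such identities are classical.  The modular function $s$ appears in
  Ramanujan's identities of level~$13$ (see~\cite{Evans}).  For the quotient
  of ${\rm X}_1(13)$ by $P\mapsto3P$ and its relation to cyclic cubic
  fields, see~\cite{BDS}.  We derive what we need.}
Write $\wp_m=\wp(2m)$ and $[m,n]=\sigma_{m+n}\sigma_{m-n}$.  Weierstrass'
formulas say that $[m,n]=\sigma_m^2\sigma_n^2(\wp_n-\wp_m)$ and
$$
[i,j][m,n]-[i,m][j,n]+[i,n][j,m]=0.
$$
Taking $(i,j,m,n)=(5,3,2,1)$ and $(5,2,1,0)$ gives
\begin{equation}\label{W}
\frac1\alpha+\frac1{\alpha'}+\frac1{\alpha''}=0,\qquad
\beta\beta'=\beta'+\eta''.
\end{equation}
The first equation means that
\begin{equation}\label{eta}
\eta'=-1-1/\eta,\qquad\eta''=-1/(1+\eta).
\end{equation}
The second also gives $\beta''\beta=\beta+\eta'$.  Hence
$s=\beta'(\beta+\eta')=\eta''-\beta'/\eta$, so
\begin{equation}\label{beta}
\alpha'\beta'=\alpha''-s\alpha,\qquad\alpha\beta=\alpha'-s\alpha''.
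\end{equation}
Substituting these in the second equation of (\ref{W}) yields
$(\alpha''-s\alpha)(\alpha'-\alpha-s\alpha'')=\alpha'\alpha''$, that is,
\begin{equation}\label{mod}
s-1/s=1+\eta+\eta'+\eta''.
\end{equation}
By (\ref{W}), (\ref{beta}) and (\ref{mod}),
$$
Y=\eta\alpha(\beta+\eta')=s(\alpha+\alpha'')-\eta\alpha,\qquad
(s-1/s)\,\alpha=\eta\alpha+\alpha''-\alpha'.
$$
Therefore $\cyc Y=(s+1/s)\cyc\alpha$, and (\ref{res2}) reduces to
\begin{equation}\label{key}
(s+1)^2\cyc\alpha=0.
\end{equation}

\smallskip
{\em The pair $(E,P)$.}
Consider the ratios
\begin{equation}\label{ratios}
\frac{\wp_1-\wp_3}{\wp_1-\wp_2}=-\frac1{\eta'\beta\beta'^2},\qquad
\frac{\wp_1-\wp_4}{\wp_1-\wp_2}=\frac{\eta'}s.
\end{equation}
In the Tate normal form $y^2+(1-c)xy-by=x^3-bx^2$ of $(E,P)$ they equal
$c/b$ and $(b-c)/c^2$, so they determine $(E,P)$ up to isomorphism.  By
(\ref{eta}) and (\ref{beta}) they are rational functions of $s$ and~$\eta$.

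Suppose that $\cyc\alpha=0$.  Together with (\ref{W}) this gives
$\alpha'^2=\alpha\alpha''$, that is, $\eta'=\eta$.  Since also $s'=s$, the
pairs $(E,P)$ and $(E,3P)$ are isomorphic.  An automorphism of~$E$ that
fixes the origin and takes $P$ to~$3P$ permutes the divisors of
the~$w_j^3$.  As the $w_j$ generate $\C(X)$ over $\C(E)$, it lifts to an
automorphism of~$X$ normalizing~$U$.  By Hurwitz's bound the lift lies
in~$G$, hence in~$B$.  But $B$ acts on~$E$ by translations, a
contradiction.

Thus $s=-1$ by~(\ref{key}).  Now (\ref{mod}) becomes
$\eta^3+\eta^2-2\eta-1=0$, and $\eta',\eta''$ are the other two roots of
this cubic.  Also $\beta=-\eta''/\eta$, so the ratios (\ref{ratios}) are
$\eta'^2$ and~$-\eta'$.  On the curve (\ref{E}), the first four multiples
of $(\eta,0)$ are
$$
(\eta,0),\qquad(\eta^2-\eta,\ \eta-\eta^2),\qquad(\eta',0),\qquad(\eta'',-1),
$$
and their $x$-coordinates give the same two ratios.  Hence $E$ is the curve
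(\ref{E}), with $P=(\eta,0)$.  Twisting the identification
$\O/3\O=M_2(k)$ by an automorphism of~$k$ replaces $P$ by $3P$ or~$9P$, so
we may take $\eta=2\cos(2\pi/7)$.  This proves~(i).

\smallskip
{\em The constants in the Kummer equations.}
The automorphism $\eta\mapsto\eta'$ of~$K$ takes $P$ to~$3P$.  So the lines
$y=0$, $y=-x$, $y=-1$ and $y=x-1$ cut out $(C_1)$, $(C_2)$, $(C_4)$
and~$(C_7)$.  By (\ref{div}), $f$ has the divisor of~$w_0^3$ and $h$ has
that of $w_1w_3w_9$.  Put $f_j(Q)=f(Q+jP)$.  For
$\mu=\prod w_j^{m_j}\in\Lambda$, the function $\prod f_j^{m_j}\in\R(E)$ is
a cube in $\C(E)$.  It therefore has a unique cube root~$\tilde\mu$
in~$\R(E)$.  Proposition~2(ii) gives $\mu=\rho^{\deg\mu}\tilde\mu$, and we
claim that $\rho=1$.

Rescale $z$, and with it the~$\ell_j$, so that $dz=-dx/(2y+1)$.  Then
$x\sim7z^{-2}$ and $y\sim7z^{-3}$ at the origin.  Let $a,b,c$ be the real
cube roots of $\eta'-\eta''$, $\eta''-\eta$, $\eta-\eta'$, and put
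$\gamma=abc$.  Then
$$
\gamma^3=7,\qquad b^3/a^3=\eta,\qquad c^3/b^3=\eta',\qquad a^3/c^3=\eta''.
$$
Expanding $f$ at $0,P,2P,4P,7P$ and conjugating, we find
$f_j\sim e_j^3z^{n_j}$ at the origin, where $e_0=-1/\gamma$ and
\begin{equation}\label{e}
\begin{array}{llll}
e_1=a^2/c^2,\quad & e_2=ac/b,\quad & e_4=b^2/c, & e_7=a^2/c^3,\\
e_3=b^2/a^2, & e_6=ab/c, & e_{12}=c^2/a,\quad & e_8=b^2/a^3,\\
e_9=c^2/b^2, & e_5=bc/a, & e_{10}=a^2/b, & e_{11}=c^2/b^3.
\end{array}
\end{equation}
Every monomial in~$\Lambda$ takes the value~$1$ on the numbers
$\ell_j/(\rho e_j)$.  So $\ell_j=\rho\,\psi(u_0g^j)e_j$ for some
$u_0\in k$.  The factors $\psi(u_0g^j)$ cancel from any relation whose
terms all have the same type.

Add $7$ to every subscript in (\ref{cubic}), and take the coefficient of
the double pole at~$p$.  After division by $\rho^2$ this gives
\begin{multline*}
2(e_2e_6+e_4e_5)+\rho\,(e_3e_{10}^2+e_6^2e_9)\\
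+2\rho\,(e_1e_2e_5+e_1e_6e_{10}+e_2e_3e_4+e_3e_5e_{12}+e_4e_9e_{12})=0.
\end{multline*}
By (\ref{e}), the nine monomials are $a^2$ times
$1,\eta;\ 1,1;\ 1,\eta'',\eta,\eta/\eta'',1/\eta''$.  Since
$\eta''=\eta^2-2$ and $1/\eta''=-1-\eta$, the equation is
$2a^2(1+\eta)(1-\rho)=0$.  Hence $\rho=1$.

It follows that $w_j^3=f_j$.  Comparing divisors, and using the values
$e_1e_3e_9=1$ and $\prod e_j=e_0e_2e_5e_6=-1$ at the origin, we get the
other equations in (\ref{X}), and also
\begin{equation}\label{H}
w_0w_2w_5w_6=\frac{x-y-1}{y+1}.
\end{equation}
Two solutions of (\ref{X}) with the same~$Q$ differ by factors
$\omega^{m_j}$, where the $m_j\in\F_3$ satisfy $m_{j+1}+m_{j+3}+m_{j+9}=0$
and $\sum m_j=0$.  Over~$k$, the solutions of this linear system are
spanned by the sequences $m_j=g^{ij}$ with $i\ne0$ and $\Tr g^i=0$, that
is, with $i\in C_1$.  So (\ref{X}) has exactly $27$ solutions above
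each~$Q$, and they are the points of~$X$.  The types of $w_0,w_1,w_2$
span~$k$, so these functions generate $\C(X)$ over $\C(E)$.  This
proves~(ii).

\smallskip
{\em The embedding.}
By Proposition~1, the map in (iii) is given by all the sections
of~$\lambda$, and $G$ acts as stated.  There are no base points because the
translates of~$D$ are disjoint.  For the same reason any two points of~$X$
lie in a common translate of $X-D$, so it is enough to consider $X-D$.
There (\ref{X}) and (\ref{H}) give
$$
1/y=w_1w_3w_9-1,\qquad x/y=w_1w_3w_9\,(1+w_0w_2w_5w_6).
$$
So $Q$ is a regular function of the~$w_j$.  Moreover $\pi$ is unramified on
$X-D$, and the $w_j$ separate the points of each fiber.  Thus the map is an
injective immersion, which proves~(iii).

\smallskip
{\em The Belyi map.}
For even~$m$, the form $\phi^m\Sigma_m$ is invariant.  If it is nonzero,
its divisor is a sum of $G$-orbits, of total degree $117m$.  The orbits
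above $t=\infty,1,0$ have sizes $117\cdot12$, $117\cdot28$, $117\cdot42$,
and all others have size $117\cdot84$.  For $m=12$ the divisor can
therefore only be the orbit above~$\infty$, and for $m=42$ only the orbit
above~$0$.  So if $\Sigma_{12}$ and $\Sigma_{42}$ are nonzero, then $t$ is
a constant multiple of $\Sigma_{42}^2/\Sigma_{12}^7$.  Since $t(p)=1$, it
suffices to find their leading terms at~$p$.

Up to a permutation of the indices~$u$, we have
$L_u^3=(9\Delta_u+o(1))/z$ at~$p$, where
$$
9\Delta_u=\Bigl(\sum_{j\in C_2\cup C_4}\psi(ug^j)e_j\Bigr)^3.
$$
Each monomial in the expansion of this cube has a type of trace zero, that
is, one of $0,\pm1,\pm g,\pm g^3,\pm g^9$.  By the proof of
Proposition~2(i), the type-$0$ component of $L_0^3$ is constant and the
components of type~$g^j$ vanish.  So only the four nonsquare types
contribute.  The terms of types $-1$ and $-g$ sum respectively to
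\begin{gather*}
3\cyc{e_2^2e_{12}}+6(e_2e_5e_6+e_4e_{10}e_{12})
=\gamma\,(3\cyc\eta+12)=9\gamma,\\
3(e_2^2e_{10}+e_4^2e_2+e_{10}^2e_4+e_6^2e_5)+6(e_2e_6e_{12}+e_4e_5e_{12})
=9\eta ac^2.
\end{gather*}
Put $A=\eta ac^2$, $A'=\eta'ba^2$, $A''=\eta''cb^2$, and let
$\zeta=\psi(-u)$ and $\zeta_1=\psi(-ug)$.  Since $g^3=g+1$ and $g^9=g+2$,
$$
\Delta_u=\gamma\zeta+\zeta_1(A+A'\zeta+A''\zeta^2).
$$
We have $AA'A''=7$, $\cyc{A^3}=7\cyc{\eta^3\eta'}=-7$, and
$$
\cyc{A^2A'}=\gamma\cyc{\eta(\eta-\eta')^2}=7\gamma,\qquad
\cyc{AA'^2}=\gamma^2\cyc{\eta'(\eta-\eta')}=-7\gamma^2.
$$
Hence $(A+A'\zeta+A''\zeta^2)^3=7(5+3\gamma\zeta-3\gamma^2\zeta^2)$.  As
$u$ runs over~$k$, each pair $(\zeta,\zeta_1)$ of cube roots of unity
occurs three times.  Therefore
\begin{equation}\label{trace}
\sum_u\Delta_u^m=9\,\Tr_{\Q(\gamma)/\Q}
\Bigl(\gamma^m\sum_{n\ge0}\binom m{3n}\nu^n\Bigr),\qquad
\nu=5+3\gamma-3\gamma^2.
\end{equation}
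Here $\nu^2=-101+93\gamma-21\gamma^2$ and
$\nu^3=-2899+603\gamma+477\gamma^2$, and the coefficient of~$\gamma$
in~$\nu^4$ is $-15699$.  For $m=4$ the sum is
$27\cdot7^2\cdot(-12)=-2^23^47^2$.  For $m=14$ it is
$$
27\cdot7^5\,(364\cdot3+3003\cdot93+2002\cdot603-91\cdot15699)
=2^33^77^6\,13.
$$
Thus $\Sigma_{12}\sim-2^23^{12}7^2z^{-4}$ and
$\Sigma_{42}\sim2^33^{35}7^6\,13\,z^{-14}$.  The value of
$\Sigma_{42}^2/\Sigma_{12}^7$ at~$p$ is therefore
$-13^2/(2^83^{14}7^2)$, which proves~(iv).\Qed

\medskip
The orbit sizes force $\Sigma_{18}=\Sigma_{30}=0$, which provides a check
on the arithmetic.  Indeed (\ref{trace}) vanishes for $m=6$ and $m=10$,
because $1+20\cdot5-101=0$ and $-120\cdot3-210\cdot21+10\cdot477=0$.

No $G$-equivariant projective embedding of~$X$ has degree less than~$117$.
The argument is standard (compare~\cite{Dolgachev}).  The Schur multiplier
of~$G$ has order~$2$, so the square of an invariant line bundle comes from
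an invariant divisor; and the size of every orbit is a multiple of~$234$.

\subsection{Application: the canonical model}

{\bf Corollary 1.}
{\em
The holomorphic differentials on $\XX(3)$ have a basis consisting of
$dx/(2y+1)$ and its products with the $117$ monomials obtained from
$$
w_0,\ \ w_4w_7,\ \ w_8w_{12},\ \ w_{10}w_{11};\qquad
w_0^2,\ \ w_2w_8,\ \ w_6w_{11},\ \ w_5w_7,\ \ w_0w_4w_7
$$
by shifting the subscripts modulo~$13$.
}

{\em Proof}\/: By Proposition~1(i) these monomials lie in $\LL(2D)$.  The
first four have type~$1$ and the last five have type~$-1$.  As the genus is
$1+13\cdot9$, we need only show that each of the two groups is linearly
independent.  Let $d_0,d_1,\ldots$ be the coefficients of a relation, in
the order listed, and use (\ref{e}) to compute leading terms.

For the first group, the points $\tau^7p$, $\tau^8p$, $\tau^{11}p$ give
$$
d_2+\eta d_3=d_3+\eta'd_1=d_1+\eta''d_2=0.
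$$
Since $\eta\eta'\eta''=1$, we get $d_1=d_2=d_3=0$.  For the second group,
the points $\tau^7p$, $p$, $\tau^{11}p$, $\tau^8p$ give
$$
\eta'd_1+d_3=\eta d_1+d_2+d_3/\eta'
=d_2+\eta d_3+\eta'd_4=d_1+\eta''d_2+d_4/\eta''=0.
$$
The first two equations say $d_3=-\eta'd_1$ and $d_2=(1-\eta)d_1$.  The
last two then say $\eta'd_4=-2d_1$ and $\eta'd_4=2\eta''d_1$.  So
$d_1=\cdots=d_4=0$.  In both cases $d_0=0$ follows.\Qed

\section{The curves $\XX_1(3)$ and $\XX_0(3)$ over $\Q$}

Elkies describes the map $\XX_0(3)\ra\XX(1)$ by three functions
$F_4,F_9,F_{14}$.  Their only pole is at the elliptic point, and they have
simple zeros at the other points above $t=\infty,1,0$ respectively.  His
curve and functions are obtained from Theorem~1 as follows.

\medskip
{\bf Corollary 2.}
{\em
i) The function $t$, of degree $364$ on the curve {\rm(\ref{E})}, is
defined over~$\Q$.  In particular the covering $\XX_1(3)\ra\XX(1)$ has a
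model over~$\Q$ in which $\XX_1(3)$ has a rational point.

ii) {\rm(Compare \cite[Thm.~1]{Elkies}.)}  The quotient $\XX_0(3)=E/\Z P$
is
$$
y^2+y=x^3+x^2-44704x-3655907,
$$
and $F_4,F_9,F_{14}$ are constant multiples of $\Sigma_{12}$,
$\prod_{u\in k}L_u$, $\Sigma_{42}$.
}

{\em Proof}\/: i) The monomials in (\ref{X}) generate~$\Lambda$, because
that system has only $27$ solutions above each~$Q$.  So each
$\mu\in\Lambda$ lies in $K(E)$.  The automorphism $\eta\mapsto\eta'$ of~$K$
takes $P$ to~$3P$, and hence takes $\mu$ to~$\mu'$.  For even~$m$, the
function $\Sigma_m-(-27)^{m/2}$ is $27$ times the type-$0$ part of
$(1+\sum w_j)^m$.  It is therefore fixed by this automorphism.

ii) Substituting $(7x+2,\,49y+24)$ for $(x,y)$ in
$y^2+y=x^3+x^2-114x+473$ gives~(\ref{E}).  On (\ref{E}), the
$x$-coordinates of $P,\ldots,6P$ are the roots of
$(x^3+x^2-2x-1)(x^3-6x^2+5x-1)$.  The first three power sums of the six
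numbers $7x+2$ are thus $47$, $1683$, $52457$.  In V\'elu's
formulas~\cite{Velu} we then have
\begin{align*}
v&=6\cdot1683+4\cdot47-6\cdot228=8918,\\
w&=10\cdot52457+8\cdot1683-684\cdot47+6\cdot1893=517244.
\end{align*}
The last two coefficients of the quotient curve are $-114-5v=-44704$ and
$473-4v-7w=-3655907$.  The divisors of $\Sigma_{12}$ and $\Sigma_{42}$ were
found in the proof of Theorem~1, and the zeros of $\prod L_u$ are the $27$
translates of~$D$ other than $D$ itself.\Qed

\medskip
The curve $[0,1,1,-114,473]$ in this proof is the one identified with the
Jacobian of $\XX_1(3)$ in \cite[\S3]{Elkies}.  The covering
$\XX_1(3)\ra\XX(1)$ has twists, and we do not compare our model with
Shimura's canonical one.

\section{The Shimura curves of level $3^r$}

Elkies~\cite{Modtower} showed how to build the curves $\XX_0(N^r)$
recursively, as chains of points on $\XX_0(N^2)$.  With the action of~$G$
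in hand, we can join three such chains and reach full level structure.
Recall that $\pi$ sends $(Q,w_0,\ldots,w_{12})$ to~$Q$.

\medskip
{\bf Theorem 2.}
{\em
Let $r\ge1$, and put $M_1=1$, $M_2=S$, $M_3=ST_1$.  The Hurwitz curve
$\XX(3^r)$, of genus $1+117\cdot3^{9(r-1)}$, is the normalization of the
following curve in $X^{3r-2}$.  Its coordinates are points $\xi$ and
$\xi_{l,m}$ of~$X$, for $l=1,2,3$ and $1\le m<r$.  Its equations, in the
group law of~{\rm(\ref{E})}, are
\begin{equation}\label{tower}
\pi(\xi_{l,m-1})+\pi(S\xi_{l,m})=0,\qquad\hbox{where }\ \xi_{l,0}=M_l\xi.
\end{equation}
The Belyi map is $t(\xi)$.
}

{\em Proof}\/: Let $\Phi:\HH\ra X$ be the uniformizing map.  The stabilizer
in $\Gamma(1)$ of a point above~$p$ contains an element $R$ of order~$3$
with $R\equiv T_1\bmod3$.  Put $W=R-R^{-1}\in\O$.  Then $W^2=-3$ and
$W\equiv\mat0{-1}00\bmod3$.  So $W$ is a unit away from~$3$, while at~$3$
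it is $\mat0130$ times a unit that is upper triangular modulo~$3$.  Hence
$W$ normalizes $\Gamma_1(3)$.  On~$\HH$ it is the half-turn about the fixed
point of~$R$, and $\pi\circ\Phi$ has local degree~$3$ at that point.  So
$W$ induces multiplication by $-1$ on~$E$.

Lift $S$ and the $M_l$ to $\Gamma(1)$, and put $J=SW$.  Since $S^2$ acts
trivially on~$X$, the functions $\xi=\Phi$ and
$\xi_{l,m}=\Phi\circ J^mM_l$ on~$\HH$ satisfy~(\ref{tower}).  Let $\Gamma$
be the subgroup of $\Gamma(3)$ that leaves all of them invariant.  They
map $\HH/\Gamma$ birationally onto its image.

The element $J$ has norm~$3$, and $J\equiv\mat000{-1}\bmod3$.  By Hensel's
lemma we can lift our identification to the completion of~$\O$ at~$3$ in
such a way that $J=\mat{3\epsilon}00{1/\epsilon}$ for a unit~$\epsilon$.
An element of $\Gamma(3)$ therefore leaves $\Phi\circ J^m$ invariant if and
only if its lower left entry is divisible by $3^{m+1}$.  So $\Gamma$
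consists of the elements of $\Gamma(3)$ that fix the three points
$M_l^{-1}\infty$ of $\Pr^1(O_K/3^rO_K)$.  These points are $\infty,0,-1$
modulo~$3$, so such an element is scalar modulo~$3^r$.  The scalar has
square~$1$ and is $1$ modulo~$3$, so it equals~$1$.  Hence
$\Gamma=\Gamma(3^r)$.

By strong approximation $\Gamma(3^r)$ has index $27^{3(r-1)}$ in
$\Gamma(3)$.  On the other hand, the scheme (\ref{tower}) is obtained
from~$X$ by $3(r-1)$ successive base changes of~$\pi$.  It is therefore
finite and flat over~$X$ of degree $27^{3(r-1)}$.  The degrees agree, so
this scheme is the image of $\XX(3^r)$.\Qed

\medskip
By Theorem~1(ii), each equation in (\ref{tower}) is solved by three cube
roots.  Thus $\XX(3^r)$ is obtained from the curve (\ref{E}) by $9r-6$
explicit cube roots.

Two problems remain.  First, we have not found generators for the
homogeneous ideal of $\XX(3)$ in~$\Pr^{13}$.  Second, we have no comparable
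formulas at a prime level~$N$ not dividing~$42$.  If such an~$N$ has
norm~$q$, then $\XX(N)\ra\XX_1(N)$ is unramified and $\XX_1(N)$ has genus
$1+(q^2-1)/168\ge2$, so there is no branch divisor from which to read off
the Kummer equations.  The prime levels at which $\XX_1(N)$ has genus at
most~$1$ are those of Klein's quartic, Macbeath's curve, and the curve of
Theorem~1.

\end{document}
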